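\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kv}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dto}{\dashrightarrow}

\begin{document}

\title[Isotrivial curves on K3 surfaces]{Rigidity of rational maps and isotrivial curves on K3 surfaces}
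\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We show that a dominant rational map onto a K3 surface of Picard number one cannot be deformed. It follows that on such a surface every isotrivial family of curves, with arbitrary singularities, has dimension at most one, and that a curve of degree $d$ cannot move isotrivially at all if its geometric genus exceeds $48\,d\,(\log_2 4d)^2$. The same holds for every K3 surface of Picard number at most $12$ without complex multiplication. On a very general K3 surface we also exclude all isotrivial families in the primitive linear system. The conjecture that a very general K3 surface carries no isotrivial family remains open for non-primitive curves of small genus.
\end{abstract}

\maketitle

\section{Introduction}
When a curve moves on a sufficiently general K3 surface, its complex structure should change. For the generic member of an ample, base point free linear system this is a theorem \cite{DH,Bakker}. The expectation, however, concerns all curves, however special or singular they may be. In this form it is the conjecture, going back to a question of Schoen, that a very general K3 surface is not dominated by a product of curves, see \cite{Schoen} and \cite[Conj.\ 3.1]{CG2}.

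\subsection{}
Let $S$ be a complex projective K3 surface with Picard number $\rho$ and transcendental Hodge structure $T\subset H^2(S,\QQ)$. The field $E\coloneqq\End_{\rm Hdg}(T)$ is either totally real or a CM field \cite{Zarhin}. We work under the following hypothesis:
\begin{equation}\tag{$\ast$}\label{star}
E\text{ is totally real and }\rho\leq 12,\qquad\text{or}\qquad E=\QQ\text{ and }\rho\leq 15.
\end{equation}
The degree of $E$ divides $22-\rho$, so \eqref{star} holds for \emph{every} K3 surface of odd Picard number $\rho\leq 11$, and in particular for every K3 surface of Picard number one.

A family of integral curves in $S$ is called \emph{isotrivial} if the normalizations of its members are all isomorphic. No condition is imposed on the singularities or on the class of the curves.

\begin{thm}\label{thm:main}
Let $S$ be a K3 surface satisfying \eqref{star} and let $H$ be a very ample line bundle on $S$.
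\begin{enumerate}
\item[(i)] Every isotrivial family of curves in $S$ has dimension at most one.
\item[(ii)] If there is a one-dimensional isotrivial family of curves of geometric genus $g$ and of degree $d$ with respect to $H$, then
$$g\leq 48\,d\,(\log_2 4d)^2.$$
\end{enumerate}
\end{thm}

The geometric genus of a curve in $|mH|$ lies between $0$ and $m^2(H.H)/2+1$, whereas the bound in (ii) is of order $m(\log m)^2$. So, for all but a proportion $O((\log m)^2/m)$ of the possible values of $g$, the map to $M_g$ from the locus of integral curves of geometric genus $g$ in $|mH|$ has \emph{all} its fibres finite. For the remaining values the fibres are at most curves.

Both assertions come from a rigidity theorem for rational maps.

\begin{thm}\label{thm:rigid}
Let $S$ be a K3 surface satisfying \eqref{star}, let $Y$ and $B$ be varieties, and let $f\colon Y\times B\dto S$ be a rational map such that $f_b\colon Y\dto S$ is dominant for general $b\in B$. Then $f_b$ does not depend on $b$.
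\end{thm}

A hypothesis like \eqref{star} is needed. Theorem \ref{thm:rigid} fails for Kummer surfaces, which generically have $E=\QQ$ and $\rho=17$, and for certain K3 surfaces with complex multiplication and $\rho=2$, see Example \ref{ex:fail}.

\subsection{}
Dutta and Huybrechts \cite{DH} studied the variation of the generic curve in $|mH|$. They proved it to be maximal for $m\geq3$, and under a mild assumption for $m=2$. They also reduced the primitive case to a conjecture of Matsushita, since established by Bakker \cite{Bakker}. See \cite{Beauville,BP} for other classes of varieties. Statements covering \emph{all smooth} curves of a linear system are due to Ciliberto--Dedieu--Sernesi \cite{CDS}, Feyzbakhsh \cite{Fey}, Totaro \cite{Totaro}, Chen--Gounelas \cite{CG2}, and Faro--Gounelas \cite{FG}. In Picard number one these exclude isotrivial families of smooth curves in all but three cases of small degree.

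Much less is known for singular curves. Components of Severi varieties with generically finite moduli map were constructed in \cite{Kemeny,CFGK,CG1}, but this gives no control of special fibres. For arbitrary isotrivial families, the two restrictions recorded in \cite{CG2} are that the dimension is at most two \cite[Lem.\ 2.3]{CG2} and that, by work of Moonen, the genus is at least $512$ if $\rho=1$ and $E=\QQ$ \cite[Thm.\ 3.4]{CG2}. Chen and Gounelas ask which K3 surfaces carry families of dimension one, and which carry families of dimension two \cite[Rem.\ 3.3]{CG2}. For $E=\QQ$, Theorem \ref{thm:main} and the example of Kummer surfaces show that the smallest Picard number allowing dimension two is $16$ or $17$.

Theorem \ref{thm:rigid} has two predecessors. Dominant rational maps onto a variety of general type are rigid by Kobayashi--Ochiai \cite{KO}. Surjective \emph{morphisms} from a normal projective variety onto a simply connected, non-uniruled projective manifold are rigid by Hwang--Kebekus--Peternell \cite{HKP}. The second result applies to all K3 surfaces, including Kummer surfaces, so the difficulty in Theorem \ref{thm:rigid} lies in the indeterminacy locus.

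\subsection{}
The bound in Theorem \ref{thm:main}, (ii) is of no use for curves of small degree. It is complemented by Proposition \ref{prop:primitive}, which says that the primitive linear system of a very general polarized K3 surface contains no isotrivial family of positive dimension. We do not prove Schoen's conjecture itself. What is left of it is the case of one-dimensional families of singular curves in non-primitive classes whose genus lies between $512$ and the bound in (ii).

\subsection{}
A counterexample to Theorem \ref{thm:rigid} gives a rational map $C\times M\dto S$, where $C$ is a curve and $M$ is a surface. The ring structure of $H^\ast(S)$ imposes quadratic relations on the K\"unneth components of the classes pulled back from $S$. Combined with the Hodge--Riemann relations on $C\times C\times M$, they force a certain semi-positive Hodge endomorphism of $H^1(C)$ to have an eigenvalue of small multiplicity. On the other hand, its eigenspaces for non-zero eigenvalues are spin representations of the Hodge group of $T$, and under \eqref{star} these are too large.

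The passage to one-dimensional families is in the spirit of Halphen's theorem that a curve of large genus lies on a surface of small degree, and of the higher Castelnuovo theory of \cite{EGH}. We show that if the genus of $C$ is large compared to the degree, then all members of a family of maps $C\to S$ extend simultaneously to dominant rational maps from one variety $Y\supset C$. Theorem \ref{thm:rigid} forbids this.

\subsection{Outline of content}
Section \ref{sec:rigid} contains the proof of Theorem \ref{thm:rigid}. Its two ingredients are the inequality in Proposition \ref{prop:key} and the description of the eigenspaces in Proposition \ref{prop:spin}. The extension result, Theorem \ref{thm:extend}, is proved in Section \ref{sec:extend} and is valid for any projective surface. In Section \ref{sec:variation} we deduce Theorem \ref{thm:main} and give examples concerning the hypotheses. Section \ref{sec:primitive} treats the primitive linear system.

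\subsection{Conventions}
We work over $\CC$, and varieties are irreducible. Cohomology has rational coefficients, extended to $\RR$ or $\CC$ when needed. Pull-backs under projections are mostly omitted from the notation, and classes of top degree are identified with numbers. We write $r\coloneqq\dim T=22-\rho$, and recall that $T$ is an irreducible Hodge structure \cite[Ch.\ 3]{HuyK3}.

\section{Deforming dominant rational maps}\label{sec:rigid}
Throughout this section, $S$ is a projective K3 surface with $r\geq3$, $C$ is a smooth projective curve, $M$ is a smooth projective surface, and
\begin{equation}\label{eqn:setup}
f\colon X\coloneqq C\times M\dto S
\end{equation}
is a rational map which is dominant on the general $\{x\}\times M$ and non-constant on the general $C\times\{y\}$. Our aim is to contradict \eqref{star}.

\subsection{}
Choose a composition $\mu\colon\tilde X\to X$ of blow-ups in smooth centres such that $\tilde f\coloneqq f\circ\mu$ is a morphism. For $\alpha\in H^\ast(S)$ put $\alpha_X\coloneqq\mu_\ast\tilde f^\ast\alpha$, and let $o\coloneqq[{\rm pt}]_X\in H^4(X)$.

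The space $H^2(\tilde X)$ is the direct sum of $\mu^\ast H^2(X)$ and the span of the exceptional divisors. As $T$ is irreducible and $T^{2,0}\neq0$, we have $\tilde f^\ast t=\mu^\ast t_X$ for all $t\in T$. The projection formula then gives
\begin{equation}\label{eqn:ring}
t_X\cdot\alpha_X=(t.\alpha)\,o\qquad\text{for all }t\in T,\ \alpha\in H^2(S).
\end{equation}

Let $F$ be the class of $\{x\}\times M$ and let $\kv\coloneqq H^1(C)\otimes H^1(M)$, so that $H^2(X)=\QQ F\oplus\kv\oplus H^2(M)$. We define a symmetric pairing $\{\ ,\ \}\colon\kv\times\kv\to H^2(M)$ by
$$u\cdot v=F\cdot\{u,v\}.$$
In this section, $H$ denotes a positive rational multiple of a very ample class on $S$, scaled such that $H_X$ has degree one on $C\times\{y\}$. This is possible because the general such curve avoids the centre of $\mu$ and is not contracted. Write the K\"unneth decompositions as
\begin{equation}\label{eqn:Kunneth}
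H_X=F+\phi+L,\qquad t_X=\gamma_t+t_M,\qquad o=F\cdot\theta+\psi+e,
\end{equation}
with $\phi,\gamma_t\in\kv$, with $L,t_M,\theta\in H^2(M)$, with $\psi\in H^1(C)\otimes H^3(M)$, and with $e\in H^4(M)=\QQ$. The class $t_X$ has no component along $F$, again because $T$ is irreducible. The classes $\phi$, $L$, $\theta$ are rational of type $(1,1)$. The number $e=o\cdot F$ is the degree of $f$ on the general $\{x\}\times M$, so $e>0$.

\begin{lem}\label{lem:relations}
For all $t,t'\in T$ one has
\begin{gather}
\{\gamma_t,\gamma_{t'}\}=(t.t')\,\theta,\qquad 2\,\gamma_t\cdot t_M=(t.t)\,\psi,\qquad t_M\cdot t'_M=(t.t')\,e,\label{eqn:tt}\\
\{\phi,\gamma_t\}=-t_M,\qquad \gamma_t\cdot L=-\phi\cdot t_M.\label{eqn:Ht}
\end{gather}
Moreover, $\theta\cdot L=e$.
\end{lem}

\begin{proof}
These are K\"unneth components of \eqref{eqn:ring} for $\alpha=t'$, $\alpha=t$, and $\alpha=H$. Multiplying the second equation of \eqref{eqn:Ht} by $\gamma_t$ gives $(t.t)\,\theta\cdot L=t_M^2=(t.t)\,e$.
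\end{proof}

There is no formula like \eqref{eqn:ring} for $H_X^2$, to which the indeterminacy locus contributes. All we need is the sign of this contribution.

\begin{lem}\label{lem:effective}
The classes $o$ and $H_X^2-(H.H)\,o$ are represented by effective $1$-cycles with rational coefficients. The class $L$ is nef, and
$$h\coloneqq L^2>0,\qquad H_X^2\cdot L>0.$$
\end{lem}

\begin{proof}
Let $D_1,D_2$ be general very ample curves in $S$, proportional to $H$. The fibres of $\tilde f$ over the points of $D_1\cap D_2$ are smooth curves with no component in the exceptional locus of $\mu$, and their images in $X$ have class $o$. The divisors $\mu_\ast\tilde f^\ast D_i$ have no common component, so their intersection is an effective cycle. It contains all these images, which proves the first assertion.

The restrictions of the two divisors to a general $\{x\}\times M$ still have no common component, so $L$ is nef. As $F$ is nef as well, $L^2=H_X^2\cdot F\geq(H.H)\,e$ and $H_X^2\cdot L\geq(H.H)\,\theta\cdot L=(H.H)\,e$.
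\end{proof}

\subsection{}
We now pass to $C\times C\times M$, with its two projections $p_1,p_2$ onto $X$. Let $\ke\coloneqq H^1(C)\otimes H^1(C)\subset H^2(C\times C)$. For $u,v\in\kv$ put
$$u\boxtimes v\coloneqq p_1^\ast u\cdot p_2^\ast v\in\ke\otimes H^2(M).$$
Since $(u\boxtimes v)\cdot(u'\boxtimes v')=p_1^\ast(uu')\cdot p_2^\ast(vv')$, the intersection numbers of these classes are
\begin{equation}\label{eqn:box}
(u\boxtimes v)\cdot(u'\boxtimes v')=\{u,u'\}\cdot\{v,v'\}.
\end{equation}
For $\xi\in\ke\otimes H^2(M)$, let $\xi_L\coloneqq\int_M\xi\cdot L\in\ke$.

Fix a basis $\alpha_j$ of $H^{1,0}(C)$ with $\int_Ci\alpha_j\bar\alpha_k=\delta_{jk}$. A hermitian matrix $G$ defines a real $(1,1)$-class
$$[G]\coloneqq\sum_{j,k}G_{jk}\,(i\alpha_j\otimes\bar\alpha_k-i\bar\alpha_k\otimes\alpha_j)\in\ke,\qquad\text{with}\quad[G]^2=-2\tr(G^2).$$
A real $(1,1)$-class $u\in\kv$ can be written as $u=\sum_j(i\alpha_j\bar u_j+iu_j\bar\alpha_j)$ with $u_j\in H^{1,0}(M)$. Since $L$ is nef, the hermitian matrix
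$$G(u)_{jk}\coloneqq\int_Miu_k\bar u_j\cdot L$$
is positive semi-definite. Expanding the products, one finds
\begin{equation}\label{eqn:Gram}
\{u,u\}=-2\sum_jiu_j\bar u_j\qquad\text{and}\qquad(u\boxtimes u)_L=-[G(u)].
\end{equation}

The next lemma says that the classes $\gamma_t$ satisfy a Clifford relation.

\begin{lem}\label{lem:Clifford}
There is a rational class $\Lambda\in\ke$ such that
\begin{equation}\label{eqn:Clifford}
(\gamma_t\boxtimes\gamma_t)_L=(t.t)\,\Lambda\qquad\text{for all }t\in T_\CC.
\end{equation}
It has the form $\Lambda=e\,[Q]$, where $Q$ is a positive semi-definite hermitian matrix with $\tr Q=1/2$.
\end{lem}

\begin{proof}
By \eqref{eqn:Ht} and \eqref{eqn:tt},
$$p_1^\ast\gamma_t\cdot p_2^\ast\gamma_t\cdot L=-p_1^\ast\gamma_t\cdot p_2^\ast\phi\cdot t_M=-\tfrac12(t.t)\,p_1^\ast\psi\cdot p_2^\ast\phi.$$
So $\Lambda\coloneqq-\frac12\int_Mp_1^\ast\psi\cdot p_2^\ast\phi$ satisfies \eqref{eqn:Clifford}. As $r\geq3$, there is a real $(1,1)$-class $t\in T_\RR$ with $(t.t)=-1$. For this class \eqref{eqn:Gram} gives $\Lambda=[G(\gamma_t)]$ and $\tr G(\gamma_t)=-\frac12\{\gamma_t,\gamma_t\}\cdot L=\frac12\,\theta\cdot L=e/2$.
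\end{proof}

\subsection{}
The following inequality is the heart of the paper. It shows that for large $r$ the matrix $Q$ has an eigenvalue which accounts for a definite part of its trace.

\begin{prop}\label{prop:key}
One has
$$\frac1r+\frac83\tr(Q^2)>\frac14.$$
\end{prop}

\begin{proof}
Put $\Phi\coloneqq\sum_ji\phi_j\bar\phi_j\in H^2(M)$ and $P\coloneqq G(\phi)/h$. By \eqref{eqn:Gram}, we have $\{\phi,\phi\}=-2\Phi$ and $(\phi\boxtimes\phi)_L=-h[P]$. We bound $\Phi^2$ first from above and then from below.
\smallskip

(i) The class
$$H_X^2=2F\cdot(L-\Phi)+2\,\phi\cdot L+L^2$$
is effective by Lemma \ref{lem:effective}. Hence $H_X^2\cdot i\eta\bar\eta\geq0$ for every holomorphic $1$-form $\eta$ on $X$. Take $\eta=\phi_j+\sum_kc_k\alpha_k$ with $c_k\in\CC$. As $\phi\cdot i\alpha_k\bar\phi_j=-F\cdot i\phi_k\bar\phi_j$, the inequality reads
$$2(L-\Phi)\cdot i\phi_j\bar\phi_j-4h\,{\rm Re}\sum_kc_kP_{jk}+h\sum_k|c_k|^2\geq0.$$
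Choosing $c_k=2\overline{P_{jk}}$ and summing over $j$, we obtain $(L-\Phi)\cdot\Phi\geq2h\tr(P^2)$. Moreover, $2(L-\Phi)\cdot L=H_X^2\cdot L>0$, that is, $L\cdot\Phi<h$. Therefore,
\begin{equation}\label{eqn:upper}
\Phi^2/h<1-2\tr(P^2).
\end{equation}

(ii) Since $L^2>0$, we can write $H^2(M)=\QQ L\oplus L^\perp$. On both $\ke$ and $L^\perp$ the intersection form is negative definite on real $(1,1)$-classes and positive definite on real classes of type $(2,0)+(0,2)$. So it is positive definite on the real $(2,2)$-classes of $\ke\otimes L^\perp$. Thus, every real $(2,2)$-class $\xi\in\ke\otimes H^2(M)$ satisfies
\begin{equation}\label{eqn:HR}
\xi^2\geq(\xi_L)^2/h.
\end{equation}
Let $t_1,\ldots,t_r$ be an orthogonal basis of $T$ and put
$$\kappa\coloneqq\frac1r\sum_{a=1}^r\frac{\gamma_{t_a}\boxtimes\gamma_{t_a}}{(t_a.t_a)}.$$
This class is of type $(2,2)$, as it is the image of a Hodge class in $T\otimes T$. From \eqref{eqn:box} and Lemmas \ref{lem:relations} and \ref{lem:Clifford} we get
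$$(\phi\boxtimes\phi)^2=4\Phi^2,\qquad(\phi\boxtimes\phi)\cdot\kappa=e,\qquad\kappa^2=\theta^2/r,\qquad\kappa_L=e\,[Q].$$
Also, $\theta^2\leq(\theta\cdot L)^2/L^2=e^2/h$ by the Hodge index theorem. Hence the class
$$\xi\coloneqq\phi\boxtimes\phi-\frac{4h}e\,\kappa$$
satisfies $\xi^2\leq4\Phi^2-8h+16h/r$ and $\xi_L=-h\,[P+4Q]$. So \eqref{eqn:HR} gives
\begin{equation}\label{eqn:lower}
4\Phi^2/h-8+16/r+2\tr\big((P+4Q)^2\big)\geq0.
\end{equation}

(iii) Inserting \eqref{eqn:upper} into \eqref{eqn:lower} and completing the square, we find
\begin{align*}
0&<-4+\frac{16}r-6\tr(P^2)+16\tr(PQ)+32\tr(Q^2)\\
&=-4+\frac{16}r+\frac{128}3\tr(Q^2)-6\tr\big((P-\tfrac43Q)^2\big).
\end{align*}
The last trace is non-negative, because $P-\frac43Q$ is hermitian. Dividing by $16$ proves the assertion.
\end{proof}

\subsection{}
Without complex multiplication, the eigenvalues of $Q$ have large multiplicity. The argument is a variant of the one behind the universal property of the Kuga--Satake construction in \cite{VGV}. Hodge groups were also used by Schoen \cite{Schoen} to obstruct domination by products.

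Assume that $E$ is totally real of degree $k$ and put $n\coloneqq\dim_ET$, so that $r=kn$. Then $n\geq3$ by \cite[Lem.\ 3.2]{vG}. Let $T_\CC=\bigoplus_{\sigma\colon E\to\CC}T_\sigma$ be the decomposition into eigenspaces of $E$. It is orthogonal, and each $T_\sigma$ has dimension $n$. By Zarhin's theorem \cite{Zarhin}, the Lie algebra $\fs$ of the Hodge group of $T$ satisfies
$$\fs_\CC=\bigoplus_\sigma\fs_\sigma,\qquad\fs_\sigma=\mathfrak{so}(T_\sigma).$$

\begin{prop}\label{prop:spin}
Assume that $E$ is totally real, and let $N$ be the multiplicity of a non-zero eigenvalue of $Q$. Then
$$2N\geq2^{k\lfloor(n-1)/2\rfloor}.$$
If $k=1$ and $n\in\{7,8\}$, then $2N\geq16$.
\end{prop}

\begin{proof}
Contracting the second factor of $\Lambda$ by means of the intersection form defines an endomorphism $\lambda$ of the rational Hodge structure $H^1(C)$. Its matrix on $H^{1,0}(C)$ is $eQ$. In particular, $\lambda$ is semisimple with real eigenvalues, and $W\coloneqq{\rm Im}(\lambda)$ is a rational sub-Hodge structure complementary to $\ker(\lambda)$. In the same way, we view $\gamma_t$ as a linear map $H^1(C)\to H^1(M)$. If $(t.t)\neq0$, then \eqref{eqn:Clifford} shows that $\ker(\gamma_t)\subset\ker(\lambda)$. Thus,
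\begin{equation}\label{eqn:inj}
\gamma_t\text{ is injective on }W_\CC\text{ for all }t\in T_\CC\text{ with }(t.t)\neq0.
\end{equation}

Let $\fg$ be the Lie algebra of the Hodge group of $T\oplus H^1(C)\oplus H^1(M)$. Both $\lambda$ and the map $T\otimes W\to H^1(M)$, $t\otimes w\mapsto\gamma_t(w)$, are $\fg$-equivariant. Since $\fg$ is reductive and surjects onto the semisimple algebra $\fs$, we may regard $\fs$ as an ideal of $\fg$, defined over $\QQ$.

Let $\nu\in\fg_\CC$ be the element acting by $(p-q)/2$ on classes of type $(p,q)$. Denote by $T_1$ the summand $T_\sigma$ containing $T^{2,0}$, and write $\nu=\nu_1+\nu'$ with $\nu_1\in\fs_1$ and $\nu'$ in the complementary ideal. The elements $\nu_1$ and $\nu'$ commute and are semisimple. On $T_1$, the element $\nu_1$ acts like $\nu$, with eigenvalues $1,0,\ldots,0,-1$.

We first claim that $\fs_1$ has no non-zero invariants in $W_\CC$. The space of invariants is stable under $\nu$, so otherwise it contains an eigenvector $w$ of $\nu$. The map $T_1\to H^1(M,\CC)$, $t\mapsto\gamma_t(w)$, is $\fs_1$-linear and non-zero by \eqref{eqn:inj}. As $T_1$ is irreducible, it is injective. So $\nu$ has three distinct eigenvalues on $H^1(M,\CC)$, which is absurd.

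Hence $W_\CC$ is a sum of non-trivial irreducible $\fs_1$-modules, on each of which $\nu'$ is a scalar. On such a module $\nu_1$ is non-zero, because it generates $\fs_1$ as an ideal, also for $n=4$. Its spectrum is symmetric about zero, because $\nu_1$ is conjugate to $-\nu_1$ under ${\rm SO}(T_1)$. The spectrum is also contained in a translate of the spectrum $\{\pm\frac12\}$ of $\nu$. So it equals $\{\pm\frac12\}$. Taking $\nu_1$ as the first vector of the standard basis of a Cartan subalgebra and using the Weyl group, we see that all weights of $\fs_1$ on $W_\CC$ are of the form $(\pm\frac12,\ldots,\pm\frac12)$. In other words, $W_\CC$ is a sum of spin representations of $\fs_1$ if $n$ is odd, and of half-spin representations if $n$ is even. These have dimension $2^{\lfloor(n-1)/2\rfloor}$.

The action of $\fs$ on $W$ is defined over $\QQ$ and ${\rm Aut}(\CC)$ permutes the $\fs_\sigma$ transitively, so the same holds for every $\fs_\sigma$. Therefore, every irreducible $\fs_\CC$-submodule of $W_\CC$ has dimension $2^{k\lfloor(n-1)/2\rfloor}$. The eigenspace $W'\subset W_\CC$ of $\lambda$ corresponding to the given eigenvalue of $Q$ is a submodule of dimension $2N$, which proves the first assertion.

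Finally, $W'$ is the complexification of a real sub-Hodge structure of $H^1(C,\RR)$, so it carries an invariant symplectic form. The eight-dimensional spin representations of $\mathfrak{so}_7$ and $\mathfrak{so}_8$ are irreducible and orthogonal, hence not symplectic. So for $k=1$ and $n\in\{7,8\}$ the module $W'$ has at least two irreducible summands.
\end{proof}

\subsection{}
We can now prove Theorem \ref{thm:rigid}. Suppose that $f_b$ depends on $b$. At a general point $(y,b)$ the differential of $f$ is surjective on the tangent space of $Y$ and non-zero on the tangent space of $B$. Choose a surface through $y$ and a curve through $b$ for which this remains true, and let $M$ and $C$ be smooth projective models of them. We obtain a map as in \eqref{eqn:setup}.

Let $N$ be the multiplicity of the largest eigenvalue of $Q$. Since $Q$ is positive semi-definite of trace $1/2$, this eigenvalue is at most $1/(2N)$, and so $\tr(Q^2)\leq1/(4N)$. Proposition \ref{prop:key} gives
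\begin{equation}\label{eqn:final}
\frac1r+\frac2{3N}>\frac14.
\end{equation}
This is false if $r\geq6$ and $N\geq8$, and it is false if $r\geq12$ and $N\geq4$.

Now assume \eqref{star} and apply Proposition \ref{prop:spin}. If $k=1$, then $r=n\geq7$ and $N\geq8$. If $k\geq2$, then $r=kn\geq10$. In this case $k\lfloor(n-1)/2\rfloor\geq4$, and hence $N\geq8$, unless $(k,n)=(3,4)$. For $(k,n)=(3,4)$ we have $r=12$ and $N\geq4$. In each case \eqref{eqn:final} is violated.\qed

\section{Extending families of curves}\label{sec:extend}
The arguments of this section are elementary and apply to any projective surface. The \emph{degree} of a rational function $v$ on a smooth projective curve is the degree of its polar divisor $(v)_\infty$.

\begin{thm}\label{thm:extend}
Let $S\subset\PP^N$ be an integral surface, cut out set-theoretically by forms of degree at most $a$. Let $C$ be a smooth projective curve of genus $g\geq2$, let $B$ be a smooth curve, and let $f\colon C\times B\to S$ be a morphism such that each $f_b$ is birational onto a curve of degree $d$. Assume that
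$$g>12\,ad\,(\log_2ad)^2.$$
Then there exist a variety $Y$, a curve $C'\subset Y$ birational to $C$, and a rational map $\hat f\colon Y\times B\dto S$ with the following property. For general $b$, the map $\hat f_b\colon Y\dto S$ is dominant, is defined at the generic point of $C'$, and restricts to $f_b$ on $C'$.
\end{thm}

\subsection{}
We first bound the genus of a curve that is isolated by equations of low degree. The starting point is an interpolation lemma of a well-known type, cf.\ \cite{CP}. We include a proof for the version with partial degrees.

\begin{lem}\label{lem:Bezout}
Let $G_1,\ldots,G_q\in\CC[x_1,\ldots,x_q]$ have degree at most three in each variable, and let $z$ be an isolated common zero. Then there is a polynomial of degree at most $3q$ in each variable which does not vanish at $z$ and vanishes at all other common zeros.
\end{lem}

\begin{proof}
Using divided differences, write $G_i(x)-G_i(y)=\sum_jG_{ij}(x,y)(x_j-y_j)$ with $G_{ij}$ of degree at most three in each variable. Let $\Delta(x,y)\coloneqq\det(G_{ij})$ be the Bezoutian, and let $R\coloneqq\ko_{\Aff^q,z}/(G_1,\ldots,G_q)$, written in the variables $y$.

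For any common zero $z'$ we have $G_i(y)=\sum_jG_{ij}(z',y)(y_j-z'_j)$. If $z'\neq z$, then one of the $y_j-z'_j$ is a unit in $R$, and Cramer's rule gives $\Delta(z',y)=0$ in $R$. On the other hand, $\Delta(z,y)$ is the transition determinant between two regular sequences, the second of which generates the maximal ideal. So it generates the socle of $R$ \cite[Cor.\ 2.3.10]{BH} and is non-zero. Choose a linear form $\ell\colon R\to\CC$ with $\ell(\Delta(z,y))\neq0$. The polynomial $x\mapsto\ell(\Delta(x,y))$ has the required properties.
\end{proof}

\begin{lem}\label{lem:genus}
Let $v_1,\ldots,v_n$, $n\geq2$, be non-constant rational functions of degree at most $\delta$ on a smooth projective curve $C$ of genus $g$, mapping $C$ birationally onto a closed curve $C'\subset\Aff^n$. Let $I$ be the space of polynomials that vanish on $C'$ and have degree at most three in each variable. If $C'$ is an irreducible component of the zero set $V(I)$, then $g\leq3(n-1)^2\delta$.
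\end{lem}

\begin{proof}
Let $l$ be the degree of $v_n$. For general $c\in\CC$, the hyperplane $\{x_n=c\}\cong\Aff^{n-1}$ meets $C'$ in a set $\Gamma$ of $l$ points, all isolated in $V(I)\cap\{x_n=c\}$. They are still isolated in the common zero set, inside this hyperplane, of $n-1$ general elements of $I$. By Lemma \ref{lem:Bezout} there are polynomials $R_1,\ldots,R_l$ in $x_1,\ldots,x_{n-1}$, of degree at most $3(n-1)$ in each variable, which are linearly independent as functions on $\Gamma$.

As rational functions on $C$, the $R_i$ are linearly independent over $\CC(v_n)$. Indeed, a relation with coprime coefficients in $\CC[v_n]$ would restrict to a non-trivial relation on $\Gamma$. They are sections of $\ko_C(D)$, where $D\coloneqq3(n-1)\sum_{i<n}(v_i)_\infty$. The products $v_n^sR_i$ with $0\leq s\leq j$ show that $h^0(D+j(v_n)_\infty)\geq(j+1)l$. For $j\gg0$ the left-hand side equals $\deg D+jl+1-g$. Hence $g\leq\deg D\leq3(n-1)^2\delta$.
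\end{proof}

\subsection{}
We turn to the proof of Theorem \ref{thm:extend}. Choose affine coordinates $z_1,\ldots,z_N$ on $\PP^N$ and shrink $B$ so that no curve $f_b(C)$ lies at infinity. Let $U\subset\CC(S)$ be the space of restrictions of polynomials of degree at most $a$ in the $z_j$. For $u\in U$ and $b\in B$, the rational function $u_b\coloneqq u\circ f_b$ on $C$ has degree at most $\delta\coloneqq ad$.
\smallskip

(i) \emph{Construction of $Y$.} Consider sequences $v_1,\ldots,v_n$ of functions of the form $u_b$, with $u$ and $b$ both allowed to vary, such that the $2^n$ square-free monomials in the $v_i$ are linearly independent over $\CC$. These monomials are sections of $\ko_C(\sum_i(v_i)_\infty)$, so $2^n\leq n\delta+1$. The inequality of arithmetic and geometric means gives $2^n-1=\sum_{i<n}2^i\geq n\,2^{(n-1)/2}$, and hence
\begin{equation}\label{eqn:log}
n-1\leq2\log_2\delta.
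\end{equation}
Fix such a sequence of maximal length. Call a polynomial \emph{multilinear} if it has degree at most one in each variable. By maximality, for every $u\in U$ and $b\in B$ there is a non-trivial relation $q(v)\,u_b=p(v)$ with $p,q$ multilinear. By the independence of the monomials, $q(v)\neq0$. So
\begin{equation}\label{eqn:pq}
u_b=p(v)/q(v).
\end{equation}

Since $f_b$ is birational onto its image, the $v_i$ generate $\CC(C)$. Thus $n\geq2$, and $v$ maps $C$ birationally onto a curve $C'\subset\Aff^n$. Let $I$ be as in Lemma \ref{lem:genus}. By \eqref{eqn:log} and our assumption, $g>3(n-1)^2\delta$. So $C'$ is contained in an irreducible component $Y$ of $V(I)$ with $\dim Y\geq2$.
\smallskip

(ii) \emph{Extension of each $f_b$.} With $p,q$ as in \eqref{eqn:pq}, define $\hat u_b\coloneqq p/q\in\ko_{Y,C'}$. This does not depend on the choice of $p$ and $q$, since for a second choice $pq'-p'q$ belongs to $I$. Suppose that $u,u',u''\in U$ satisfy $u''=cu+u'$ with $c\in\CC$, or $u''=uu'$. Clearing the three denominators turns the corresponding relation between $u_b,u'_b,u''_b$ into an element of $I$. So the relation also holds between $\hat u_b,\hat u'_b,\hat u''_b$.

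It follows that, if $u\in U$ is the restriction of a polynomial $G$ of degree at most $a$, then $\hat u_b=G(\hat z_{1,b},\ldots,\hat z_{N,b})$. In particular, the functions $\hat z_{j,b}$ satisfy the equations of $S$. They define a rational map $\hat f_b\colon Y\dto S$ which extends $f_b$ and satisfies $u\circ\hat f_b=\hat u_b$ for all $u\in U$.
\smallskip

(iii) \emph{The maps $\hat f_b$ form an algebraic family.} Fix $u\in U$. The square-free monomials in the $v_i$ and their products with $u\circ f$ are linearly dependent on every fibre of $C\times B\to B$. So they are linearly dependent over $\CC(B)$, and there is a non-trivial relation $q(v)\cdot(u\circ f)=p(v)$ with multilinear $p,q\in\CC(B)[x_1,\ldots,x_n]$. Given any $b\in B$, we can rescale $(p,q)$ so that the coefficients are regular at $b$ and do not all vanish there. The relation then specializes to an instance of \eqref{eqn:pq}. Thus, the rational function $p/q$ on $Y\times B$ is regular at the generic point of $C'\times\{b\}$ and restricts to $\hat u_b$. We obtain a rational map $\hat f\colon Y\times B\dto S$ which restricts to $\hat f_b$ for \emph{every} $b\in B$.
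\smallskip

(iv) \emph{Dominance.} Suppose that $\hat f_b$ is not dominant for general $b$. Then the closure of its image is the curve $f_b(C)$. As $(f,{\rm pr}_B)\colon C\times B\to S\times B$ is birational onto its image, there is a rational map $\pi\colon Y\times B\dto C$, dominant on the general $Y\times\{b\}$, with $\hat f(y,b)=f(\pi(y,b),b)$. Since $g\geq2$, de Franchis' theorem shows that $\pi$ does not depend on $b$. By (iii), the equality $\hat f_b=f_b\circ\pi$ then holds for every $b\in B$. So $\hat u_b=u_b\circ\pi$ for all $u$ and $b$. If $u_b=v_i$, then $\hat u_b$ is the coordinate function $x_i$. Hence all coordinate functions of $Y\subset\Aff^n$ factor through $\pi\colon Y\dto C$, which contradicts $\dim Y\geq2$.\qed

\section{Variation of singular curves}\label{sec:variation}
Let $|D|$ be a linear system on a K3 surface $S$, and let $V_g(D)\subset|D|$ be the locus of integral curves of geometric genus $g$. Normalization defines a map of sets
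$$\Psi\colon V_g(D)\to M_g.$$
The fibre over $[C]$ is the image of the scheme of all morphisms $C\to S$ that are birational onto a member of $|D|$. This scheme is of finite type, so the fibre is constructible. By an isotrivial family we mean an irreducible, locally closed subset of a fibre of $\Psi$. If there is one of dimension at least $j$, then the scheme of morphisms contains a smooth, locally closed subvariety $B$ of dimension $j$ on which the map to $|D|$ is quasi-finite. We write $f\colon C\times B\to S$ for the evaluation map. It is dominant if $j\geq1$.

\subsection{}
We are ready to prove Theorem \ref{thm:main}.

For (i), suppose that $\dim B=2$. We follow the argument used for surfaces of general type in \cite[Lem.\ 2.2.1]{GP}. Consider the maps $f(x,\cdot\,)\colon B\to S$ for $x\in C$. They depend on $x$, so by Theorem \ref{thm:rigid} they are not dominant. Hence, for general $(x,b)$, the morphism $f_b$ moves in a one-dimensional family of morphisms that fix the image of $x$. By Mori's bend and break lemma \cite[Prop.\ 3.1]{Debarre}, there is a rational curve through the general point $f(x,b)$ of $S$. This is impossible on a K3 surface.

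For (ii), let $\dim B=1$. By Saint-Donat \cite{SD}, the surface $S$ embedded by $|H|$ is either a quartic or an intersection of quadrics and cubics. So we can take $a=4$ in Theorem \ref{thm:extend}. If $g>48\,d\,(\log_24d)^2$, we obtain a family of dominant rational maps $\hat f_b\colon Y\dto S$. It is not constant, because its restriction to $C'$ is not. This contradicts Theorem \ref{thm:rigid}.\qed

\begin{cor}
Let $S$ be a K3 surface satisfying \eqref{star}, let $H$ be very ample, and put $d\coloneqq(H.D)$. Then every $j$-dimensional subvariety of $V_g(D)$ has at least $j-1$ moduli. If $g>48\,d\,(\log_24d)^2$, then all fibres of $\Psi\colon V_g(D)\to M_g$ are finite.\qed
\end{cor}

\begin{remark}
The proof of (ii) uses only the rigidity of dominant rational maps. So \cite{KO} gives a similar result for any surface of general type $S\subset\PP^N$ cut out by forms of degree at most $a$. A curve of degree $d$ and geometric genus $g$ that moves isotrivially on such a surface satisfies $g\leq12\,ad\,(\log_2ad)^2$.
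\end{remark}

\subsection{}
The two constructions below, cf.\ \cite[Ex.\ 3.2]{CG2}, show that \eqref{star} has to restrict both the Picard number and the endomorphism field.

\begin{ex}\label{ex:fail}
(i) Let $S$ be the Kummer surface of a very general polarized abelian surface $A$. Then $E=\QQ$ and $\rho=17$. The quotient map $A\dto S$ is deformed by the translations of $A$, so Theorem \ref{thm:rigid} fails. The translates of a smooth curve in a large multiple of the polarization give a two-dimensional isotrivial family in $S$, whose genus grows quadratically with the degree. So both parts of Theorem \ref{thm:main} fail as well. Here $r=5$ and $N=2$, in accordance with \eqref{eqn:final}.
\smallskip

(ii) The elliptic K3 surface $y^2=x^3+s^{12}-s$ has Picard number two and complex multiplication. It is birational to a quotient of $D\times C$, where $D$ is a curve and $C$ is the elliptic curve with $j$-invariant zero. The translations of $C$ deform the quotient map, and they move the images of ample curves in $D\times C$ isotrivially. So Theorem \ref{thm:rigid} and Theorem \ref{thm:main}, (ii) fail. Here $r=20$ and $N=1$.
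\end{ex}

For $E=\QQ$ and $\rho=16$ we do not know whether the two theorems hold.

\section{Primitive linear systems and Schoen's conjecture}\label{sec:primitive}
A surface carries an isotrivial family of positive dimension if and only if it is dominated by a product of curves. So the expectation stated in the introduction takes the following form, cf.\ \cite[Conj.\ 3.1]{CG2}.

\begin{conj}\label{conj:Schoen}
A very general polarized K3 surface is not the target of a dominant rational map from a product of two curves.
\end{conj}

\subsection{}
Curves in the primitive class can be treated by specializing to the elliptic K3 surfaces used by Bryan and Leung \cite{BL}.

\begin{prop}\label{prop:primitive}
Let $(S,H)$ be a very general primitively polarized K3 surface of degree $2n$. Then $\Psi\colon V_g(H)\to M_g$ has finite fibres for every $g$.
\end{prop}

\begin{proof}
Let $S_0\to\PP^1$ be a non-isotrivial elliptic K3 surface with a section $\sigma$ and fibre class $F$. The class $H_0\coloneqq\sigma+(n+1)F$ is primitive and nef of square $2n$. We have $h^1(H_0)=0$ and $h^0(H_0)=n+2=h^0((n+1)F)$, so every member of $|H_0|$ is the sum of $\sigma$ and $n+1$ fibres.

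The deformations of $(S_0,H_0)$ dominate the irreducible moduli space of polarized K3 surfaces of degree $2n$. Choose such a deformation over a smooth pointed curve $(\Delta,0)$ whose image lies in no proper subvariety defined over $\bar\QQ$. For $n=1$ the total space may be an algebraic space, which does not affect the argument. Let $K$ be an algebraic closure of $\CC(\Delta)$. As $(S,H)$ is very general, a suitable field isomorphism $\CC\cong K$ identifies it with the geometric generic fibre $(S_K,H_K)$.

Suppose that $|H_K|$ contains a locally closed curve $B$ all of whose points are integral curves with the same normalization $C$. Its genus is positive, as $S_K$ is not uniruled. After a finite base change, $B$ and $C$ are defined over $\CC(\Delta)$ and $C$ has semistable reduction $C_0$ at $0$. The linear systems of the fibres form a projective bundle near $0$, in which the closure of $B$ meets $|H_0|$ in a curve $B_0$.

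Every divisor $Z\in B_0$ is the specialization of a $K$-point of $B$. So, after a further base change, $Z$ is the special fibre of a flat family of curves birational to $C$. This family is dominated by a blow-up of a regular semistable model of $C$. Base change and blowing up add only rational components to $C_0$. Hence every irrational component of $Z$ is dominated by a component of $C_0$.

As $B_0$ is a curve, all but finitely many fibres of $S_0\to\PP^1$ occur as a component of some $Z\in B_0$. These fibres have uncountably many $j$-invariants. However, the components of $C_0$ dominate only countably many elliptic curves up to isomorphism, a contradiction.
\end{proof}

\subsection{}
Together with Moonen's bound \cite[Thm.\ 3.4]{CG2}, our results confine a possible counterexample to Conjecture \ref{conj:Schoen} as follows.

\begin{cor}
Let $(S,H)$ be a very general primitively polarized K3 surface with $(H.H)\geq4$. Suppose that $|mH|$ contains an isotrivial family of positive dimension and of geometric genus $g$. Then the family has dimension one, $m\geq2$, and
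$$512\leq g\leq48\,m(H.H)\,\big(\log_2(4m(H.H))\big)^2.$$
\end{cor}

\begin{proof}
Here $\rho=1$, $E=\QQ$, and $H$ is very ample. Apply Theorem \ref{thm:main}, Proposition \ref{prop:primitive}, and Moonen's bound.
\end{proof}

For $(H.H)=2$ one uses the very ample class $3H$, and the same statement holds with $m(H.H)$ replaced by $6m$.

\end{document}
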